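# Optimal differential equations for circular β-ensemble matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Wei showed that the average of $(\det U)^q e^{\sqrt x\operatorname{Tr}(U+U^\dagger)}$ over the circular $\beta$-ensemble of size $l$ satisfies a linear differential equation of order $l+1$. We prove that the least order of an algebraic differential equation for this integral is exactly $\min(l,d)+1$, where $d$ is the denominator of $\beta/2$. Thus for rational $\beta$ the order can be lowered to a bound independent of $l$, while for irrational $\beta$ it cannot be lowered at all. We also prove that the linear equation and the coefficient recurrence of Forrester and Wei have minimal order, and we compute the Stokes matrices and the differential Galois group for every $\beta>0$.

## 1. Introduction

Fix an integer $l\ge1$ and real numbers $\beta>0$ and $q>-1$. Put $\vartheta=x\,d/dx$ and $\mu_p=p\big(q+\frac\beta2(l-p)\big)$, and consider the system
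$$(\vartheta+\mu_p+p)I_p=pI_{p-1}+(l-p)xI_{p+1},\qquad 0\le p\le l. \tag{1}$$
Since $\mu_p+p>0$ for $p\ge1$, there is a unique power series solution with $I_0(0)=1$. Let $F=F_{l,\beta,q}$ be its component $I_0$.

Define operators by $L_{-1}=0$, $L_0=1$ and
$$L_{p+1}=(\vartheta+\mu_p)L_p-p(l-p+1)\,xL_{p-1}.$$
Then (1) says that $\frac{l!}{(l-p)!}x^pI_p=L_pI_0$ for $p\le l$, and that $LI_0=0$ for $L:=L_{l+1}$. By induction,
$$L=\sum_{k=0}^{\lceil l/2\rceil}x^kP_k(\vartheta),\qquad \deg P_k\le l+1-2k,\qquad P_0(\vartheta)=\prod_{p=0}^l(\vartheta+\mu_p). \tag{2}$$
The only singular points of $L$ are $0$, which is regular singular, and $\infty$.

### Previous results

Forrester and Wei [FW, §2 and Proposition 3.3] showed that $F$ is the Jack hypergeometric function ${}_0F_1^{(2/\beta)}\big(q+1+(l-1)\beta/2;(x)^l\big)$, and that for integers $q\ge0$
$$\big\langle(\det U)^q e^{\sqrt x\operatorname{Tr}(U+U^\dagger)}\big\rangle_{\mathrm{CE}_{\beta,l}}=c\,x^{ql/2}F(x),\qquad c\neq0. \tag{3}$$
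They deduced a linear differential equation of order $l+1$ and a coefficient recurrence of order $\lceil l/2\rceil$ [FW, Propositions 4.1 and 4.4]. To my knowledge these are the best bounds known for general $\beta$.

More is known for $\beta=2$, the Haar measure on $U(l)$. Linear equations appear in [Ge, BG, KW], and there is a Painlevé III′ description [FWi]. For $q\in\{0,l\}$, Bornemann [FW, Appendix B] writes $F$ as a form of degree $l$ in a Bessel function and its derivative. This implies a nonlinear equation of order at most two.

Two papers treat related systems.

- Forrester and Rains [FR] computed the monodromy of the Fuchsian system for Selberg correlation integrals and proved it irreducible for generic parameters. For rational $\beta/2$ they found a Lucas-type congruence, with resulting tensor product and block structures. Our splitting of indices modulo $d$ in §4.2 follows that idea.
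- Adachi [Ad] computed the Stokes matrices of the rank-three confluent Selberg system, and proposed the higher-rank case as a problem.

The appearance of quantum divided powers in contour integrals goes back at least to Felder and Wieczerkowski [FeW]. Their behaviour at roots of unity is Lusztig's quantum Frobenius [Lu]. We use no results from these four papers in the proofs.

### New results

Let $d$ be the denominator of $\beta/2$ in lowest terms, with $d=\infty$ for irrational $\beta$. Let $\operatorname{ord}f$ be the least $n$ such that $P(x,f,f',\dots,f^{(n)})=0$ for some nonzero complex polynomial $P$.

Call $q$ *regular* if $q\notin\frac12+\mathbb Z$ and, when $d\le l$, also $dq\notin\frac12+\mathbb Z$. Every integer is regular, so all the matrix integrals (3) are covered.

**Theorem 1.**

(a) If $q$ is regular, then
$$\operatorname{ord}F=\min(l,d)+1,\qquad \operatorname{ord}(F'/F)=\min(l,d).$$
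For the remaining $q$, these numbers are upper bounds.

(b) For every $q$, the least order of a homogeneous linear differential equation for $F$ over $\mathbb C(x)$ is $l+1$.

(c) For every $q$, the least order of a homogeneous linear recurrence with polynomial coefficients for the Taylor coefficients of $F$ is $\lceil l/2\rceil$. This holds even if the recurrence is only required for large indices.

Some hypothesis is needed for equality in (a): for $l=1$ and $q=\frac12$, the function $F=\sinh(2\sqrt x)/(2\sqrt x)$ has order $1$. We do not determine the exact order for non-regular $q$.

The proof rests on explicit Stokes data. Put
$$w=2\sqrt x,\qquad Q=e^{-\pi i\beta},\qquad \epsilon=e^{-2\pi iq},\qquad \tau_k=(-\epsilon)^kQ^{\binom k2}.$$
The multiplicative order of $Q$ is $d$. Write $(k)_Q=1+Q+\dots+Q^{k-1}$, and write $\binom nk_Q$ for the Gaussian binomial coefficient. On a space with basis $y_0,\dots,y_l$, with $y_k=0$ for $k>l$, define
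$$E^{(j)}y_k=\binom{k+j}{j}_{\!Q}y_{k+j},\qquad \mathcal E(u)=\sum_{j\ge0}u^jE^{(j)},\qquad \sigma y_{l-k}=\tau_ky_k .$$

**Theorem 2.** The solution space $V$ of $L$ has a basis $y_0,\dots,y_l$ with the following properties.

1. $y_k\sim c_kw^{\rho_k}e^{(l-2k)w}$ as $w\to\infty$ in $-\frac\pi2<\arg w<\frac{3\pi}2$, for some constants $\rho_k$ and $c_k\ne0$.
2. The basis with the same asymptotic expansions in $-\frac{3\pi}2<\arg w<\frac\pi2$ is $(Sy_k)$, where $S=\mathcal E(\epsilon)\mathcal E(1)$.
3. The monodromy around $x=0$ is $S\sigma$.
4. $y_0+\dots+y_l$ is a nonzero multiple of $F$.

Let $G\subset GL(V)$ be the differential Galois group of $L$ over $\mathbb C(x)$. When $d\le l$, write
$$l=dm+r\quad(0\le r<d),\qquad a=r+1,\qquad b=d-a.$$
Let $\mathcal P_m$ be the space of forms of degree $m$ in two variables $X,Y$. We regard $\mathcal P_1^*=\langle\partial_X,\partial_Y\rangle$ as a space of maps $\mathcal P_m\to\mathcal P_{m-1}$.

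**Theorem 3.** Let $q$ be regular.

(a) If $d>l$, then $G$ consists of all $g\in GL(V)$ whose determinant lies in the Zariski closure of the group generated by $\epsilon^{\binom{l+1}2}Q^{\binom{l+1}3}$.

(b) If $d\le l$, then $V=(A\otimes\mathcal P_m)\oplus(B\otimes\mathcal P_{m-1})$ with $\dim A=a$ and $\dim B=b$. The group $G$ is the Zariski closure of $\langle\sigma\rangle G_0$, where $G_0$ is the image in $GL(V)$ of
$$(\Sigma\times SL_2)\ltimes(\mathcal U\otimes\mathcal P_1^*).$$

- If $a\ne b$, then $\Sigma=SL(A)\times SL(B)$ and $\mathcal U=\operatorname{Hom}(A,B)$.
- If $a=b$, then $A$ is identified with $B$ and $\Sigma$ is the diagonal $SL_a$. The space $\mathcal U$ is $\mathfrak{gl}_a$ if $\epsilon^a\ne-1$, and $\mathfrak{sl}_a$ otherwise.

(c) $L$ is irreducible over $\mathbb C(x)$ if and only if $d>l$ or $d\mid l+1$. Otherwise it is a product of two irreducible operators, of orders $a(m+1)$ and $bm$.

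The last theorem extends Bornemann's representation from $\beta=2$ to all rational $\beta$. It reduces every size $l$ to a size below $2d$.

**Theorem 4.** Let $d\le l$ and $q\ge0$, and put $g(x)={}_0F_1(dq+1;d^2x)$. There are $R_{ij}\in\mathbb C(x)$ such that
$$F_{l,\beta,q}=\sum_{i=0}^{d+r}\sum_{j=0}^{m-1}R_{ij}\,F_{d+r,\beta,q}^{(i)}\;g^{j}\,(g')^{m-1-j}.$$

## 2. Contour integrals and the proof of Theorem 2

### 2.1 Rules of calculation

On the convex set
$$\mathcal D=\{\theta\in\mathbb C^l:\operatorname{Re}\theta_1\le\dots\le\operatorname{Re}\theta_l\le\operatorname{Re}\theta_1+2\pi\}$$
define
$$\Phi(\theta)=\prod_je^{w\cos\theta_j+iq\theta_j}\prod_{j<k}\Big(2\sin\frac{\theta_k-\theta_j}2\Big)^\beta .$$
Each sine has nonnegative real part, and we take principal powers. So $\Phi$ is continuous on $\mathcal D$, holomorphic in its interior, and zero when two variables coincide.

Our paths consist of finitely many horizontal segments, vertical segments and vertical half-lines. On each half-line we require $e^{w\cos\theta}$ to decay doubly exponentially. A list of paths $\gamma_1,\dots,\gamma_s$ is *admissible* if, when they are traversed in turn, $\operatorname{Re}\theta$ is nondecreasing and varies by at most $2\pi$.

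For an admissible list and $k_1+\dots+k_s=l$, put
$$[\gamma_1^{k_1}|\cdots|\gamma_s^{k_s}]=\int\Phi\,d\theta_1\cdots d\theta_l .$$
Here the first $k_1$ variables lie in order along $\gamma_1$, the next $k_2$ lie in order along $\gamma_2$, and so on. We write $\gamma\gamma'$ for concatenation and $\gamma^{-1}$ for reversal. The main paths are
$$\begin{aligned}
\Lambda&:\ \pi-i\infty\to\pi+i\infty,\\
\Gamma&:\ -\pi+i\infty\to-\pi\to\pi\to\pi-i\infty,\\
\tilde\Gamma&:\ -\pi-i\infty\to-\pi\to\pi\to\pi+i\infty .
\end{aligned}$$
They satisfy the decay condition when $|\arg w|<\pi/2$.

**Lemma 5.**

(R1) A bracket is unchanged by a deformation through admissible lists that fixes finite endpoints. It is also unchanged by inserting into a path a vertical half-line followed by its reverse.

(R2) $[\cdots|(\gamma\gamma')^k|\cdots]=\sum_j[\cdots|\gamma^j|\gamma'^{\,k-j}|\cdots]$.

(R3) $[(\gamma-2\pi)^k|\cdots]=\epsilon^k[\cdots|\gamma^k]$.

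(R4) We have
$$[\cdots|\Lambda^j|\Lambda^k|\cdots]=\binom{j+k}j_{\!Q}[\cdots|\Lambda^{j+k}|\cdots],\qquad [\cdots|(\Lambda^{-1})^k|\cdots]=(-1)^kQ^{\binom k2}[\cdots|\Lambda^k|\cdots].$$

*Proof.* For $\beta>2$, the form $\Phi\,d\theta_1\wedge\dots\wedge d\theta_l$ is $C^1$ and closed on $\mathcal D$. Apply Stokes' theorem to the chain swept out by the deformation. On each side face, either two variables coincide, or a variable is at a fixed endpoint, or a variable is at infinity. None of these faces contributes. Brackets are holomorphic in $\beta$ for $\operatorname{Re}\beta>0$, so the invariance extends to all $\beta>0$. Inserting a finite segment followed by its reverse is such a deformation, and the case of a half-line follows by dominated convergence. This proves (R1).

Rule (R2) is a subdivision of the domain of integration. Rule (R3) follows from
$$\Phi(\theta_1,\dots,\theta_l)=\epsilon\,\Phi(\theta_2,\dots,\theta_l,\theta_1+2\pi).$$

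For (R4), let $\theta_j,\theta_k\in\Lambda$ with $j<k$. The sine factor of this pair has phase $e^{\pi i\beta/2}$ if $\operatorname{Im}\theta_j<\operatorname{Im}\theta_k$, and $e^{-\pi i\beta/2}$ if the order is reversed. So each inversion contributes a factor $Q$. The sum of $Q^{\mathrm{inv}}$ over all shuffles is the Gaussian binomial coefficient. Reversal produces $\binom k2$ inversions and changes the signs of $k$ differentials. ∎

**Lemma 6.** Take a bracket whose paths all begin and end at infinity. Put $t_j=e^{i\theta_j}$ and $t_J=\prod_{j\in J}t_j$. Let $K_p$ be the bracket with the factor $\binom lp^{-1}\sum_{|J|=p}t_J$ inserted in the integrand. Then $I_p=(w/2)^{-ql-p}K_p$ solves (1).

*Proof.* By analyticity in $\beta$ we may assume $\beta>2$. With $D_j=-i\,\partial/\partial\theta_j$,
$$\frac{D_j\Phi}{\Phi}=\frac w2(t_j-t_j^{-1})+q+\frac\beta2\sum_{k\ne j}\frac{t_j+t_k}{t_j-t_k}.$$
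So for $|J|=p$, the operator $w\partial_w+\sum_{j\notin J}D_j-\sum_{j\in J}D_j$ multiplies $t_J\Phi$ by
$$w\sum_{j\notin J}t_j+w\sum_{j\in J}t_j^{-1}+q(l-2p)-p+\beta\sum_{j\notin J,\,k\in J}\frac{t_j+t_k}{t_j-t_k}.$$
Sum over $J$. In the last term, pair $(J,j,k)$ with $(J',k,j)$, where $J'=(J\setminus\{k\})\cup\{j\}$. Since
$$\frac{t_j+t_k}{t_j-t_k}(t_J-t_{J'})=-(t_J+t_{J'}),$$
that term contributes $-\beta p(l-p)\sum_Jt_J\Phi$. The terms $D_j(t_J\Phi)$ integrate to zero, because $\Phi$ vanishes at both ends of the range of $\theta_j$. Hence
$$\frac{dK_p}{dw}=pK_{p-1}+(l-p)K_{p+1}+\frac{ql-p-2\mu_p}{w}K_p. \tag{4}$$
Since $\vartheta=\frac w2\,d/dw$, this is equivalent to (1). ∎

### 2.2 Proof of Theorem 2

For $|\arg w|<\pi/2$ define
$$y_k=(w/2)^{-ql}[\Gamma^{l-k}|\Lambda^k],\qquad \tilde y_k=(w/2)^{-ql}[\tilde\Gamma^{l-k}|\Lambda^k].$$
By Lemma 6 these lie in $V$.

**Asymptotics on the positive axis.** On $\Gamma$ and $\tilde\Gamma$, the function $\cos\theta$ is real, with unique maximum $1$ at $\theta=0$. On $\Lambda$ it is real, with unique maximum $-1$ at $\theta=\pi$. Apply Laplace's method, with $\theta_j=s_j/\sqrt w$ and $\theta_j=\pi+is_j/\sqrt w$ respectively. It gives
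$$y_k\sim\tilde y_k\sim c_kw^{\rho_k}e^{(l-2k)w}\qquad(w\to+\infty). \tag{5}$$
Here $c_k$ is a nonzero constant times the product, for $n=k$ and $n=l-k$, of the positive integrals
$$\int_{s_1<\dots<s_n}e^{-\sum s_j^2/2}\prod_{i<j}(s_j-s_i)^\beta\,ds .$$
So $c_k\ne0$, and the $y_k$ form a basis of $V$.

**Change of basis.** By (R1) we may replace $\tilde\Gamma$ by the concatenation $(\Lambda-2\pi)\Gamma\Lambda$. Then (R2) and (R3) give
$$[\tilde\Gamma^{l-k}|\Lambda^k]=\sum_{i,j}\epsilon^i\,[\Gamma^{l-k-i-j}|\Lambda^j|\Lambda^k|\Lambda^i].$$
By (R4), this says
$$\tilde y_k=\mathcal E(\epsilon)\mathcal E(1)y_k=Sy_k. \tag{6}$$

**Monodromy.** For $0\le\varphi\le\pi$ consider the admissible pair
$$\begin{aligned}
\Gamma_\varphi&:\ \varphi-\pi+i\infty\to\varphi-\pi\to\pi-\varphi\to\pi-\varphi-i\infty,\\
\Lambda_\varphi&:\ \pi-\varphi-i\infty\to\pi-\varphi\to\pi+\varphi\to\pi+\varphi+i\infty .
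\end{aligned}$$
The decay condition holds for $|\arg w-\varphi|<\pi/2$. By (R1), these paths give the analytic continuation of the $y_k$. At $\varphi=\pi$ they are $\Lambda^{-1}-\pi$ and $\tilde\Gamma+\pi$.

Substitute $\theta_j\mapsto\theta_j+\pi$. This produces a factor $e^{\pi iql}$, which cancels the factor coming from $(w/2)^{-ql}$. By (R3) and (R4),
$$y_{l-k}(e^{\pi i}w)=(w/2)^{-ql}\,[(\Lambda^{-1}-2\pi)^k|\tilde\Gamma^{l-k}]=\tau_k\,\tilde y_k(w). \tag{7}$$
Together with (6), this proves property 3.

**Sectors.** The constant part of the matrix of (4) is the Sylvester–Kac matrix, which has the simple eigenvalues $l-2k$. Its eigenvectors have nonzero first component, since it is tridiagonal with nonzero superdiagonal. By the classical theory of such systems [Wa], $L$ has formal solutions $e^{(l-2k)w}w^{\rho'_k}(1+O(1/w))$. In each of the two sectors of the theorem there is a unique basis asymptotic to them.

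Let $(\psi_j)$ be this basis for the first sector, and write $y_k=\sum_j\alpha_j\psi_j$. By (5) and (7), $y_ke^{-(l-2k)w}$ grows at most polynomially on both rays $\arg w=0$ and $\arg w=\pi$. The first ray forces $\alpha_j=0$ for $j<k$, and the second forces $\alpha_j=0$ for $j>k$. With (5), this gives property 1.

The same argument applies to $\tilde y_k$ in the second sector, using the rays $\arg w=0$ and $\arg w=-\pi$. The normalisations agree by (5), so (6) gives property 2.

**The entire solution.** Let $H$ be the path $-\pi+i\infty\to-\pi\to\pi\to\pi+i\infty$. By (R2) and (R1),
$$\sum_ky_k=(w/2)^{-ql}[(\Gamma\Lambda)^l]=(w/2)^{-ql}[H^l].$$
For $w>0$, translate $H$ vertically and substitute $\theta_j\mapsto\theta_j-i\log(w/2)$. This turns $e^{w\cos\theta_j}$ into $e^{xt_j+1/t_j}$ and cancels the prefactor $(w/2)^{-ql-p}$ in Lemma 6. Since $t_j$ is bounded on $H$, all the corresponding $I_p$ are entire in $x$. So $\sum y_k$ is a multiple of $F$. It is nonzero because the $y_k$ are independent. ∎

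*A check.* Euler's identity $\mathcal E(u)^{-1}=\sum_k(-u)^kQ^{\binom k2}E^{(k)}$ gives $\sigma\sum y_k=\mathcal E(\epsilon)^{-1}y_0$. Hence $S\sigma\sum y_k=\mathcal E(1)y_0=\sum y_k$, as it must be for an entire function.

## 3. Linear equations and recurrences

Put $hy_k=(l-2k)y_k$. The exponential torus of $L$ at $\infty$ is $T=\{\lambda^h:\lambda\in\mathbb C^*\}$. We use two standard facts.

**(G1) Ramis's density theorem** [PS, Theorem 8.10]. The local differential Galois group at a singular point is the Zariski closure of the group generated by the exponential torus, the formal monodromy and the Stokes maps.

If the only singular points are $\infty$ and a regular singularity at $0$, then the local group at $\infty$ is the whole Galois group over $\mathbb C(x)$. Indeed, an element of the Picard–Vessiot field that it fixes is meromorphic at $\infty$. That element is therefore single-valued on $\mathbb C^*$, hence meromorphic at $0$, hence rational.

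For $L$, the only singular direction at $\infty$ is $\arg x\equiv0\pmod{2\pi}$. So Theorem 2 gives
$$G=\overline{\langle T,S,\sigma\rangle}. \tag{8}$$

**(G2) The Galois correspondence** [PS, Chapter 1]. For $f$ in the Picard–Vessiot field,
$$\operatorname{ord}f=\operatorname{trdeg}_{\mathbb C(x)}\mathbb C(x)(f,f',f'',\dots)=\dim G-\dim\operatorname{Stab}_G(f).$$
The stabiliser of $F'/F$ is the stabiliser of the line $\mathbb CF$. So $\operatorname{ord}F$ and $\operatorname{ord}(F'/F)$ are the dimensions of the $G$-orbits of $F$ in $V$ and in $\mathbb P(V)$.

**Proof of Theorem 1(b).** A linear operator over $\mathbb C(x)$ that kills $F$ kills the orbit $T\cdot F$. So it kills $\sum_k\lambda^{l-2k}y_k$ for every $\lambda\in\mathbb C^*$. These vectors span $V$, so the order is at least $l+1$. ∎

**Proof of Theorem 1(c).** Equation (2) gives a recurrence of order $\lceil l/2\rceil$.

Conversely, suppose the coefficients $f_n$ of $F$ satisfy a nontrivial recurrence $\sum_{j=0}^sR_j(n-j)f_{n-j}=0$ for large $n$. Multiply it by a polynomial in $n$ that vanishes at the finitely many exceptional indices. Then the nonzero operator $R=\sum_{j\le s}x^jR_j(\vartheta)$ kills $F$, and hence kills $V$.

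Give $\vartheta$ weight $1$ and $x$ weight $2$. Let $\sum_{j\le s}\alpha_jx^j\vartheta^{\nu-2j}$ be the part of $R$ of highest weight $\nu$. The expansions in Theorem 2 hold in open sectors and may be differentiated, so
$$\vartheta^ny_k=\big((l-2k)^n+o(1)\big)\,x^{n/2}y_k\qquad(x\to+\infty).$$
Therefore the nonzero polynomial $\sum_{j\le s}\alpha_j\lambda^{\nu-2j}$ vanishes at every $\lambda=l-2k$. It has at most $s$ positive roots, and $\lceil l/2\rceil$ of the numbers $l-2k$ are positive. Hence $s\ge\lceil l/2\rceil$. ∎

## 4. The Galois group

Let $\mathfrak g=\operatorname{Lie}G$. Put $E=E^{(1)}$ and $N=E^{(d)}$, with $N=0$ if $d>l$.

**Lemma 7.** $G$ is the smallest algebraic group that contains $\sigma$ and whose Lie algebra contains

- $h$,
- every $E^j$ with $1\le j<d$ and $\epsilon^j\ne-1$,
- $N$, if $d\le l$ and $\epsilon^d\ne-1$.

*Proof.* We have $E^{(i)}E^{(j)}=\binom{i+j}i_QE^{(i+j)}$. For finite $d$, the $q$-Lucas theorem states that
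$$\binom{i+dj}{i'+dj'}_{\!Q}=\binom i{i'}_{\!Q}\binom j{j'}\qquad(0\le i,i'<d).$$
Hence
$$\mathcal E(u)=\Big(\sum_{i<d}\frac{u^iE^i}{(i)_Q!}\Big)\exp(u^dN).$$
For $d=\infty$ the same formula holds without the last factor.

Euler's identity for formal series over $\mathbb Q(Q)$ reads
$$\log\sum_i\frac{z^i}{(i)_Q!}=\sum_{j\ge1}\kappa_jz^j,\qquad \kappa_j=\frac{(1-Q)^j}{j(1-Q^j)}.$$
Its terms of degree less than $d$ specialise to our value of $Q$, and $\kappa_j\ne0$ for $1\le j<d$. Also $E^d=0$ when $2\le d<\infty$. Therefore
$$\log S=\sum_{1\le j<d}\kappa_j(1+\epsilon^j)E^j+(1+\epsilon^d)N,$$
where the last term is absent if $d>l$.

As $S$ is unipotent, an algebraic group contains $S$ exactly when its Lie algebra contains $\log S$. The displayed summands have distinct eigenvalues under $\operatorname{ad}h$. The lemma now follows from (8). ∎

### 4.1 The case $d>l$

For $0\le s<d$, let $W_s$ be the space with basis $y_0,\dots,y_s$ and with the operators $E$ and $\sigma$ defined as for $l=s$.

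**Lemma 8.** A Lie subalgebra $\mathfrak h\subset\mathfrak{gl}(W_s)$ that contains $E$ and is normalised by $\sigma$ contains $\mathfrak{sl}(W_s)$.

*Proof.* We may assume $s\ge1$, so $Q\ne1$. Put $E^*=\sigma E\sigma^{-1}\in\mathfrak h$. Then $E^*y_{k+1}=-\epsilon^{-1}Q^{-k}(s-k)_Q\,y_k$. So $E^*Ey_k=\pi_ky_k$, where, with $C=-\epsilon^{-1}(1-Q)^{-2}$,
$$\pi_k=CQ^{-k}(1-Q^{k+1})(1-Q^{s-k})=C\big(-Q+(1+Q^{s+1})Q^{-k}-Q^{s-2k}\big). \tag{9}$$
This formula also gives $\pi_{-1}=\pi_s=0$.

For $0\le k<s$, let $X_k$ be the matrix unit sending $y_k$ to $y_{k+1}$. The operators $\sigma^2$ and $[E^*,E]$ are diagonal. The eigenvalue of $\operatorname{Ad}\sigma^2$ on $X_k$ is $Q^{2k+1-s}$. The eigenvalue of $\operatorname{ad}[E^*,E]$ on $X_k$ is
$$\pi_{k+1}-2\pi_k+\pi_{k-1}=C_1(1+Q^{s+1})Q^{-k}+C_2Q^{-2k},$$
where $C_1=C(Q-2+Q^{-1})\ne0$ and $C_2$ does not depend on $k$.

Suppose $k<k'$ give the same first eigenvalue. Then $k'-k=d/2$, so $Q^{k'}=-Q^k$. Moreover $d/2<s+1\le d$, so $Q^{s+1}\ne-1$. Hence the second eigenvalues differ.

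Thus the $X_k$ lie in distinct joint eigenspaces of two commuting operators that preserve $\mathfrak h$. Since $E=\sum(k+1)_QX_k$ has nonzero coefficients, every $X_k$ lies in $\mathfrak h$. Conjugating by $\sigma$ gives their transposes, and these together generate $\mathfrak{sl}(W_s)$. ∎

**Proof of Theorem 3(a).** Regularity gives $\epsilon\ne-1$, so $E\in\mathfrak g$. By Lemma 8, $G\supset SL(V)$. Both $T$ and $S$ lie in $SL(V)$, and
$$\det\sigma=(-1)^{\binom{l+1}2}\prod_{k=0}^l\tau_k=\epsilon^{\binom{l+1}2}Q^{\binom{l+1}3}.$$
The claim follows from (8). ∎

### 4.2 The case $d\le l$

Let $A$ have basis $\xi_0,\dots,\xi_r$, and let $B$ have basis $\xi_{r+1},\dots,\xi_{d-1}$. Write $Z^{[n]}=Z^n/n!$. Identify $V$ with $(A\otimes\mathcal P_m)\oplus(B\otimes\mathcal P_{m-1})$ by
$$y_{i+dj}=\begin{cases}\xi_i\otimes X^{[m-j]}Y^{[j]},&0\le i\le r,\\ \xi_i\otimes X^{[m-1-j]}Y^{[j]},&r<i<d.\end{cases}$$
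By the binomial theorem,
$$\sum_ky_k=u_0\otimes(X+Y)^{[m]}+v_0\otimes(X+Y)^{[m-1]},\qquad u_0=\sum_{i\le r}\xi_i,\quad v_0=\sum_{i>r}\xi_i. \tag{10}$$

We have $Ny_{i+dj}=(j+1)y_{i+d(j+1)}$ by the $q$-Lucas theorem. For $d\ge2$ we have $Ey_{i+dj}=(i+1)_Q\,y_{i+1+dj}$, which vanishes for $i=d-1$. Since $Q^{\binom d2}=(-1)^{d-1}$, we also have $\tau_{k+d}=-\epsilon^d\tau_k$. These relations give
$$\begin{aligned}
N&=1\otimes Y\partial_X,\\
E^j&=(E_A^j\oplus E_B^j)\otimes1+\phi_j\otimes\partial_X\qquad(1\le j<d),\\
h&=(h_A\oplus h_B)\otimes1+1\otimes d\,(X\partial_X-Y\partial_Y),\\
\sigma&=(\sigma_A\oplus\sigma_B)\otimes\omega .
\end{aligned} \tag{11}$$
The notation is as follows.

- $E_A^j$, $E_B^j$ and $\phi_j:A\to B$ are the blocks of the $j$-th power of the map $\xi_i\mapsto(i+1)_Q\,\xi_{i+1}$ on $A\oplus B$.
- $h_A\xi_i=(r-2i)\xi_i$ and $h_B\xi_i=(r+d-2i)\xi_i$. Both are traceless.
- $\sigma_A\xi_{r-i}=\tau_i\xi_i$ and $\sigma_B\xi_{r+d-i}=\tau_i\xi_i$.
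- $\omega$ is the substitution $X\mapsto-\epsilon^dY$, $Y\mapsto X$.

Put $\mathfrak n=\operatorname{Hom}(A,B)\otimes\mathcal P_1^*$. By (11), for every $q$ the operators $T$, $S$ and $\sigma$ act through elements of
$$\mathcal K=\big(GL(A)\times GL(B)\times GL_2\big)\ltimes\mathfrak n .$$
These elements do not depend on $m$.

Clearly $(A,E_A,\sigma_A)=(W_{a-1},E,\sigma)$. The analogous statement for $B$ holds up to a scalar.

**Lemma 9.** If $b\ge1$, there is an isomorphism $B\to W_{b-1}$, sending $\xi_{a+k}$ to a multiple of $y_k$, under which $E_B=E$ and $\sigma_B$ is a scalar multiple of $\sigma$.

*Proof.* Rescale the basis so that $E_B=E$. Put $E_B^*=\sigma_BE_B\sigma_B^{-1}$. As in (9), the eigenvalue of $E_B^*E_B$ on $\xi_i$ is $CQ^{-i}(1-Q^{i+1})(1-Q^{r-i})$. For $i=a+k$, using $Q^{a+b}=1$, this equals
$$CQ^{-a-k}(1-Q^{k+1-b})(1-Q^{-k-1})=CQ^{-k}(1-Q^{k+1})(1-Q^{b-1-k}).$$
This is $\pi_k$ for $s=b-1$, so $E_B^*=E^*$. Hence $\sigma^{-1}\sigma_B$ commutes with $E$. It is also diagonal, so it is scalar. ∎

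When $a=b$, we use Lemma 9 to identify $A$ with $B$.

**Proof of Theorem 3(b).** We first show that $G\supset G_0$.

*The factor $SL_2$.* By regularity and Lemma 7, $N\in\mathfrak g$. Its conjugate by $\sigma$ is a nonzero multiple of $1\otimes X\partial_Y$. So $1\otimes\mathfrak{sl}_2\subset\mathfrak g$. If $d=1$, this is all of $\operatorname{Lie}G_0$, so assume $d\ge2$.

*The factor $\Sigma$.* Regularity gives $E\in\mathfrak g$. Its commutator with $1\otimes(X\partial_X-Y\partial_Y)$ shows that $\phi_1\otimes\partial_X\in\mathfrak g$. Hence $(E_A\oplus E_B)\otimes1\in\mathfrak g$.

Let $\mathfrak s$ be the smallest Lie algebra that contains $E_A\oplus E_B$ and is normalised by $\sigma_A\oplus\sigma_B$. Then $\mathfrak s\otimes1\subset\mathfrak g$. By Lemmas 8 and 9, $\mathfrak s\subset\mathfrak{sl}(A)\oplus\mathfrak{sl}(B)$ projects onto both summands. If $a\ne b$, the summands have no common nonzero quotient, so $\mathfrak s$ is their sum by Goursat's lemma. If $a=b$, then $\mathfrak s$ is the diagonal, by Lemma 9. In both cases $\mathfrak s=\operatorname{Lie}\Sigma$.

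*The unipotent part.* We may assume $b\ge1$. The space $\mathfrak g\cap\mathfrak n$ is a module over $\mathfrak s\oplus\mathfrak{sl}_2$. So it equals $\mathcal U'\otimes\mathcal P_1^*$ for an $\mathfrak s$-submodule $\mathcal U'\subset\operatorname{Hom}(A,B)$, and $\mathcal U'$ contains the rank-one map $\phi_1$.

- If $a\ne b$, then $\operatorname{Hom}(A,B)$ is irreducible, so $\mathcal U'=\mathcal U$.
- If $a=b\ge2$, then $\phi_1$ is not scalar, so $\mathcal U'\supset\mathfrak{sl}_a$.
- If $a=b$ and $\epsilon^a\ne-1$, then $E^a=\phi_a\otimes\partial_X$ lies in $\mathfrak g$. The map $\phi_a$ is nonzero and diagonal, and $E_B\phi_a=\phi_aE_A$. So it is a nonzero scalar.

In every case $\mathcal U'\supset\mathcal U$. Thus $G\supset G_0$.

Conversely, $\sigma$ normalises $G_0$ by Lemma 9. By (11), $\operatorname{Lie}G_0$ contains all the elements listed in Lemma 7. In the case $\mathcal U=\mathfrak{sl}_a$, this uses that $\phi_j$ has zero diagonal for $j\ne a$. Hence $G=\overline{\langle\sigma\rangle G_0}$. ∎

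**Proof of Theorem 3(c).** Right factors of $L$ correspond to $G$-invariant subspaces of $V$. The case $d>l$ follows from (a).

Let $d\le l$. If $b=0$, that is, if $d\mid l+1$, then $V=A\otimes\mathcal P_m$ is irreducible. If $b>0$, the two summands of $V$ are irreducible and non-isomorphic under $\Sigma\times SL_2$. The summand $B\otimes\mathcal P_{m-1}$ is $G$-invariant. The other is not, because $\mathcal U\ne0$. This gives the stated factorisation. ∎

## 5. Proofs of Theorems 1(a) and 4

**Proof of Theorem 1(a).** By (G2), we must compute the dimensions of the orbits of $F$ in $V$ and in $\mathbb P(V)$.

If $d>l$, the upper bounds are $\dim V$ and $\dim\mathbb P(V)$. They are attained for regular $q$, since then $G\supset SL(V)$.

Now let $d\le l$, and consider the cone
$$\mathcal C=\{u\otimes Z^{[m]}+v\otimes Z^{[m-1]}:\ u\in A,\ v\in B,\ 0\ne Z\in\mathcal P_1\}.$$
It is a union of $d$-dimensional subspaces parametrised by $[Z]\in\mathbb P^1$, so $\dim\mathcal C\le d+1$. It is stable under $GL(A)\times GL(B)\times GL_2$. It is also stable under $1+\mathfrak n$, because
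$$(\phi\otimes\partial)(u\otimes Z^{[m]})=(\partial Z)\,\phi(u)\otimes Z^{[m-1]}. \tag{12}$$
By (10), $F\in\mathcal C$. So $G\cdot F\subset\mathcal C$, which gives both upper bounds for every $q$.

Suppose $q$ is regular, and put $Z=X+Y$. We bound the tangent space $\mathfrak g\cdot F$ from below. In every case of Theorem 3(b) we have $\mathcal Uu_0=B$; note that $\mathcal U=\mathfrak{sl}_a$ forces $a\ge2$, by regularity. So by (12), $\mathfrak g\cdot F$ contains the $b$-dimensional space $B\otimes Z^{m-1}$.

Modulo $B\otimes\mathcal P_{m-1}$, the action of $\mathfrak s\oplus\mathfrak{sl}_2$ on $F$ gives
$$A\otimes Z^m+u_0\otimes Z^{m-1}\mathcal P_1,$$
which has dimension $a+1$. Hence $\dim G\cdot F\ge a+b+1=d+1$. The orbit in $\mathbb P(V)$ then has dimension at least $d$. ∎

**Proof of Theorem 4.** We have $g(x)=F_{1,\beta,dq}(d^2x)$. Theorem 2 for $l=1$ identifies the solution space of the equation of $g$ with $\mathcal P_1$, so that $g$ is a multiple of $X+Y$. The exponential torus, Stokes map and formal monodromy act on it as
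$$\operatorname{diag}(\lambda^d,\lambda^{-d}),\qquad \exp\big((1+\epsilon^d)Y\partial_X\big),\qquad\omega .$$
These are the $GL_2$-components of the elements $\lambda^h,S,\sigma$ of $\mathcal K$.

Let $V_n$ denote the solution space for size $n$. The vector
$$\mathbf v=\big(F_{d+r,\beta,q}^{(i)}\,g^j(g')^{m-1-j}\big)_{i,j}$$
solves a tensor product system with solution space $V_{d+r}\otimes\mathcal P_{m-1}$. It corresponds to a nonzero multiple of $F_{d+r,\beta,q}\otimes(X+Y)^{[m-1]}$.

Define an injective linear map $\iota:V_l\to V_{d+r}\otimes\mathcal P_{m-1}$ as follows. It is the identity on $B\otimes\mathcal P_{m-1}$, and on $A\otimes\mathcal P_m$ it is
$$u\otimes p\mapsto u\otimes X\otimes\partial_Xp+u\otimes Y\otimes\partial_Yp .$$
Then
$$\iota\big(u\otimes Z^{[m]}+v\otimes Z^{[m-1]}\big)=(u\otimes Z+v\otimes1)\otimes Z^{[m-1]}. \tag{13}$$
Since $\mathcal C$ spans $V_l$, equations (12) and (13) show that $\iota$ is $\mathcal K$-equivariant. By (G1), applied to the direct sum of the two systems, $\iota$ commutes with their joint Galois group.

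Let $\mathcal Y_1$ and $\mathcal Y_2$ be the corresponding fundamental matrices of (1) and of the tensor product system. Then $R=\mathcal Y_2\,\iota\,\mathcal Y_1^{-1}$ is Galois invariant, so its entries lie in $\mathbb C(x)$. It has full column rank. By (10) and (13), it maps the power series solution of (1) to a multiple of $\mathbf v$. Applying a left inverse of $R$ proves the theorem. ∎

## 6. Applications and examples

**The hard edge.** Consider the Laguerre $\beta$-ensemble with weight $t^ne^{-\beta t/2}$, where $n$ is a positive integer. By [Fo] (see [FW, §2]), its hard-edge gap probability is
$$e^{-cs}F_{n,\,4/\beta,\,2/\beta-1}(s/4)$$
for a constant $c$. Let $\delta$ be the denominator of $2/\beta$. The parameter $q=2/\beta-1$ is regular unless $\delta=2$.

By Theorem 1(a), for $\delta\ne2$ the logarithmic derivative of the gap probability has order exactly $\min(n,\delta)$. In particular, for irrational $\beta$ no algebraic differential equations of order bounded independently of $n$ exist. This is in contrast to the Painlevé description at $\beta=2$.

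**Longest increasing subsequences.** Let $T_l(n)$ count the permutations of $n$ letters with no increasing subsequence longer than $l$. Then $F_{l,2,0}=\sum_n T_l(n)x^n/n!^2$ [Ge]. Take the coefficient of $x^n$ in $LF=0$ and multiply by $(n-1)!^2$. This gives
$$\prod_{p=1}^{l-1}\big(n+p(l-p)\big)\,T_l(n)+\sum_{k=1}^{\lceil l/2\rceil}P_k(n-k)\prod_{j=1}^{k-1}(n-j)^2\;T_l(n-k)=0\qquad(n\ge1).$$
By Theorem 1(c), $T_l$ satisfies no shorter recurrence.

The proof of Theorem 1(c) also shows that the highest-weight part of $L$ has symbol $\prod_k\big(\lambda-(l-2k)\sqrt x\big)$. Hence $\deg P_k=l+1-2k$, and every coefficient of the recurrence has degree exactly $l-1$. This proves the pattern observed for $l\le5$ in [FW, §4.2].

**Two examples.** For $l=3$ and $q=0$,
$$L=\vartheta^2(\vartheta+\beta)^2-x\big(10\vartheta^2+(10+6\beta)\vartheta+3+3\beta\big)+9x^2 .$$

For $\beta=2/3$ we have $d=3$, and Theorem 3(c) predicts two factors of order two. Indeed,
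$$L=(\vartheta^2-9x)\big((\vartheta+\tfrac23)^2-x\big).$$

For $\beta=1$ we have $d=2$. Here $L$ is irreducible of order four, but $\operatorname{ord}F=3$. Put
$$u=(\vartheta+1)F,\qquad v=\frac{\vartheta u-xF}{2x},\qquad z=(\vartheta+2)v.$$
The third-order equation is
$$9v(u+2xv)=(F+z)(2z-F).$$
To verify it, let $f=\sum x^n/n!^2$ and $g(x)=f(4x)$. Direct differentiation shows that $\frac12fg'-f'g$ is killed by $L$ and has constant term $1$, so it equals $F$. Then $v=\frac14f'g'$, $u+2xv=fg$, $F+z=\frac34fg'$ and $2z-F=3f'g$.

## References

[Ad] S. Adachi, *Asymptotic analysis of the confluent Dotsenko–Fateev system*, arXiv:2610.16970.

[BG] F. Bergeron, F. Gascon, *Counting Young tableaux of bounded height*, J. Integer Seq. 3 (2000), 00.1.7.

[FeW] G. Felder, C. Wieczerkowski, *Topological representations of the quantum group $U_q(sl_2)$*, Comm. Math. Phys. 138 (1991), 583–605.

[Fo] P. J. Forrester, *Exact results and universal asymptotics in the Laguerre random matrix ensemble*, J. Math. Phys. 35 (1994), 2539–2551.

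[FR] P. J. Forrester, E. M. Rains, *A Fuchsian matrix differential equation for Selberg correlation integrals*, Comm. Math. Phys. 309 (2012), 771–792.

[FW] P. J. Forrester, F. Wei, *Higher-order linear differential equations for unitary matrix integrals: applications and generalisations* (with an appendix by F. Bornemann), SIGMA 22 (2026), 015; arXiv:2508.20797.

[FWi] P. J. Forrester, N. S. Witte, *Application of the τ-function theory of Painlevé equations to random matrices: $P_V$, $P_{III}$, the LUE, JUE, and CUE*, Comm. Pure Appl. Math. 55 (2002), 679–727.

[Ge] I. M. Gessel, *Symmetric functions and P-recursiveness*, J. Combin. Theory Ser. A 53 (1990), 257–285.

[KW] J. P. Keating, F. Wei, *Joint moments of higher order derivatives of CUE characteristic polynomials II*, Nonlinearity 37 (2024), 085009.

[Lu] G. Lusztig, *Modular representations and quantum groups*, Contemp. Math. 82 (1989), 59–77.

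[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[Wa] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
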